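# Sharp bounds on the proportional choice number in terms of order and maximum degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaul, Mudrock, Pelsmajer and Reiniger proved that $\chi_{pc}(G)\le\Delta+\lceil n/2\rceil$ for every graph with $n$ vertices and maximum degree $\Delta\ge1$. A recent theorem of Grace and Mudrock gives $\chi_{pc}(G)\le2\Delta$. We improve both bounds. First, we prove the proportional analogue of Ohba's conjecture, which gives $\chi_{pc}(G)\le\max\{\Delta,\lfloor n/2\rfloor\}+1$. Second, we show that for $k\ge7\Delta/4$ the only obstructions to proportional $k$-choosability are families of large complete bipartite subgraphs, and that $7/4$ is best possible. For $n\ge14\Delta$ this gives the sharp bound $\chi_{pc}(G)\le\lfloor 2\Delta n/(n+2\Delta)\rfloor+1$.

## 1. Introduction

Throughout, $G$ has $n$ vertices and maximum degree $\Delta$. Bounds involving $\Delta$ assume $\Delta\ge1$.

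A *$k$-assignment* $L$ gives each vertex a list of $k$ colors. The *multiplicity* $\mu(c)$ is the number of lists containing $c$. A proper $L$-coloring is *proportional* if each color $c$ is used $\lfloor\mu(c)/k\rfloor$ or $\lceil\mu(c)/k\rceil$ times. The graph is *proportionally $k$-choosable* if such a coloring exists for every $k$-assignment, and $\chi_{pc}(G)$ is the least such $k$. The property is preserved by increasing $k$ and by taking subgraphs [7].

**Previous results.**

- Kaul, Mudrock, Pelsmajer and Reiniger [7] proved $\chi_{pc}(G)\le\Delta+\lceil n/2\rceil$. They asked whether $\chi_{pc}(G)\le\Delta+1$ always holds. In analogy with Ohba's conjecture, they also asked whether every equitably $k$-colorable graph with at most $2k-1$ vertices is proportionally $k$-choosable.
- Mudrock [9] answered the first question negatively, showing that $\chi_{pc}((2\Delta-1)K_{\Delta,\Delta})=2\Delta$.
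- Grace and Mudrock [4] proved $\chi_{pc}(G)\le\Delta+\operatorname{col}(G)-1\le2\Delta$, where $\operatorname{col}$ is the coloring number.
- Mudrock, Hewitt, Shin and Smith [10] proved $\chi_{pc}(K_{a,b})\le a+b-1-\lfloor b/3\rfloor$ for $2\le a\le b$.

**New results.** Our first theorem answers the second question of [7].

**Theorem 1.** *If $G$ is equitably $k$-colorable and $n\le2k-1$, then $G$ is proportionally $k$-choosable.*

The statement fails for $n=2k$ when $k\ge2$ [7].

A *biclique* is a complete bipartite subgraph with both sides nonempty, not necessarily induced. A family of $m$ vertex-disjoint bicliques is *$k$-heavy* if it covers at least $(m+1)k$ vertices.

**Theorem 2.**

*(a) If $k\ge7\Delta/4$ and $G$ has no $k$-heavy family, then $G$ is proportionally $k$-choosable.*

*(b) Conversely, if $k\ge\Delta$, $n\ge2k^2$ and $G$ has a $k$-heavy family, then $G$ is not proportionally $k$-choosable.*

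*(c) The constant $7/4$ is best possible: the conclusion of (a) can fail for every even $\Delta$ and every integer $k$ with $3\Delta/2\le k<7\Delta/4$.*

**Corollary 3.**

1. *$\chi_{pc}(G)\le\max\{\Delta,\lfloor n/2\rfloor\}+1$.*
2. *$\chi_{pc}(G)\le\max\left\{\left\lceil\frac{7\Delta}4\right\rceil,\ \left\lfloor\frac{2\Delta n}{n+2\Delta}\right\rfloor+1\right\}$. Equality holds for $mK_{\Delta,\Delta}$, for every $\Delta$ and every odd $m\ge7$.*
3. *$\chi_{pc}(G)\le\Delta+\lceil3n/14\rceil$.*
4. *For $\Delta\ge4$, we have $\chi_{pc}(G)=2\Delta$ if and only if at least $2\Delta-1$ components of $G$ are copies of $K_{\Delta,\Delta}$.*
5. *$\chi_{pc}(K_{a,b})\le\lfloor(a+b)/2\rfloor+1$, with equality if $a=b$ or if $a$ or $b$ is odd.*

Part 1 is best possible for $\Delta<n\le2\Delta+1$, because $G$ may contain $K_{\Delta+1}$. We do not determine the optimal bound for $2\Delta+2\le n<14\Delta$. For graphs with small coloring number, the bound of [4] can be smaller than ours.

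The proof in [4] applies a topological Hall theorem to the join of the independence complexes of the colors. This charges a biclique once for every color that appears on it. Our main new device adds cells to the join so that each edge of $G$ is charged only once. Theorem 1 is proved separately, by weighted matching duality.

## 2. Proof of Theorem 1

Call a proper $L$-coloring *admissible* if each color $c$ is used at most $\lceil\mu(c)/k\rceil$ times. We use two known facts.

**Fact A** ([7, Section 3]). If all multiplicities are less than $2k$ and an admissible coloring exists, then a proportional coloring exists.

**Fact B** (Edmonds [3]; see [12, Chapters 25–26]). Let $M$ be a maximum-weight matching for real edge weights $w$. Then there are numbers $y_v\ge0$, a laminar family of odd vertex sets $Q$ with $|Q|\ge3$, and numbers $z_Q>0$ such that:

- $y_u+y_v+\sum_{Q\ni u,v}z_Q\ge w_{uv}$ for every edge $uv$, with equality on $M$;
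- $M$ has $(|Q|-1)/2$ edges inside each $Q$;
- $w(M)=\sum_v y_v+\sum_Q z_Q(|Q|-1)/2$.

Fix $k$. Consider graphs with at most $2k-1$ vertices that can be partitioned into at most $k$ independent sets of size at most two. By Fact A it suffices to find admissible colorings of these graphs.

Let $(G,L)$ be a counterexample with $n$ minimum. Then $n>k$, since otherwise all vertices can receive distinct colors. Fix a partition of $V=V(G)$ into exactly $k$ independent *classes*, each a singleton or a *pair*. At least one class is a singleton.

Call a color *frequent* if $\mu(c)>k$, and *rare* otherwise. Let $F$ and $R$ be the sets of frequent and rare colors, and put $\mathcal L=F\cup R$. Frequent colors, and the reduction that opens Step 1, are familiar from the proof of Ohba's conjecture [11].

### Step 1: Reduction to choosing pairs

For $C\subseteq\mathcal L$, let $N(C)$ be the set of vertices whose lists meet $C$. Suppose that $C$ is a minimal nonempty set with $|N(C)|\le|C|$. By Hall's theorem, $C$ can be matched onto $N(C)$. Adding an admissible coloring of $G-N(C)$ gives an admissible coloring of $G$, a contradiction.

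Hence $|N(C)|>|C|$ for every nonempty $C$. In particular, $R$ can be matched into $V$, and $p:=n-|\mathcal L|\ge1$. Since $kp=\sum_c(\mu(c)-k)\le(k-1)|F|$, we have
$$|F|\ge p+1.\tag{1}$$

For a pair $K=\{x,y\}$, put $F_K=F\cap L(x)\cap L(y)$ and $s_K=|F_K|$.

**Claim.** *There is no set $P$ of $p$ pairs such that $R$ can be matched into $V\setminus\bigcup P$ and the sets $F_K$, $K\in P$, have distinct representatives.*

Suppose there is. Merge each $K\in P$ into one object with list $F_K$. Counting the unmerged vertices too, there are $|\mathcal L|$ objects. We check Hall's condition for each $C\subseteq\mathcal L$.

- If $C\subseteq R$, it holds by assumption.
- If $C$ contains a frequent color and $|C|\le|\mathcal L|-k$, that color alone is available to at least $k+1-p>|\mathcal L|-k$ objects.
- If $|C|>|\mathcal L|-k$, then $C$ meets every unmerged list. Because of the distinct representatives, it misses at most $|\mathcal L|-|C|$ merged lists.

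So colors and objects have a perfect matching, which is an admissible coloring. This proves the claim.

### Step 2: A weighted matching problem

Call a pair *active* if $s_K\ge1$. Call all other classes, including singletons, *passive*. Let $\delta\ge1$ be the number of passive classes.

Define a graph $\Gamma$ on $V\cup R$ in which each edge $e$ has a *mass* $a(e)$ and a *cost*:

- each $c\in L(v)\cap R$ gives an edge $vc$ of mass $1$ and cost $0$;
- each active pair $K$ is an edge of mass $s_K$ and cost $1/s_K$.

The total mass at each vertex of $\Gamma$ is at most $k$.

Let $g$ be the number of choices of a class and a frequent color that is absent from all lists of that class. Counting occurrences of frequent colors class by class gives $\sum_{c\in F}\mu(c)=k|F|+\sum_Ks_K-g$. Thus, with $\nu=|R|+p=n-|F|$,
$$\sum_ea(e)=k\nu+g,\qquad\sum_ea(e)\operatorname{cost}(e)=k-\delta.\tag{2}$$

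Let $\gamma_i$ be the least cost of a matching of size $i$, or $\infty$ if there is none. This sequence is nondecreasing and $\gamma_{|R|}=0$. It is also convex, since an exchange along an augmenting path turns matchings of sizes $i-1$ and $i+1$ into two matchings of size $i$.

A cheapest matching $M$ of size at least $|R|$ covers $R$. Otherwise, fix a matching $M_0$ of $R$ into $V$. From an uncovered color, follow $M_0$ and $M$ alternately until reaching a vertex $v\in V$ that $M$ does not match to a color. Switch along this path. Then delete the pair edge at $v$, or any pair edge if there is none at $v$. The size is unchanged and the cost drops.

We also note the following.

$(*)$ If some active pairs have total cost less than $1$, then among any $u\ge1$ of them, one has $s_K\ge u+1$. So their sets $F_K$ have distinct representatives, even after one further active pair is added.

Let $i$ be the largest index with $\gamma_i<1$, and let $M$ be a cheapest matching of size $i$. By $(*)$ and the Claim, $i\le\nu-1$. Put $\lambda=\min\{1,\gamma_{i+1}-\gamma_i\}$. Then $0<\lambda\le1$ and $\lambda+\gamma_i\ge1$. By convexity, $M$ has maximum weight for $w=\lambda-\operatorname{cost}$.

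Apply Fact B. For $q\in Q$, let $d_Q(q)$ be the mass of the edges at $q$ inside $Q$, and put
$$\operatorname{def}(Q)=\sum_{q\in Q}(k-d_Q(q)),\qquad\pi(Q)=k-\operatorname{def}(Q).$$
The total mass inside $Q$ is $k(|Q|-1)/2+\pi(Q)/2$. Multiply the edge inequalities of Fact B by $a(e)$ and sum. By (2),
$$\lambda(k\nu+g)-(k-\delta)\le k(\lambda i-\gamma_i)+\tfrac12\sum_Qz_Q\pi(Q).$$

Each $Q$ contains an edge of $M$, so $h_Q:=\sum_{Q'\supseteq Q}z_{Q'}\le\lambda$. For each $\theta\in(0,\lambda]$, the sets with $h_Q-z_Q<\theta\le h_Q$ are pairwise disjoint. Average over $\theta$ and discard the sets with $\pi(Q)\le0$. This gives a family $\mathcal Q$ of disjoint sets, all with $\pi(Q)>0$, such that $\sum_Qz_Q\pi(Q)\le\lambda\sum_{Q\in\mathcal Q}\pi(Q)$. Using $\lambda+\gamma_i\ge1$ and $\lambda\le1$, we obtain
$$\sum_{Q\in\mathcal Q}\pi(Q)\ge2g+2\delta+2k(\nu-1-i).\tag{3}$$

For $Q\in\mathcal Q$, put $b_Q=|Q\cap V|$ and $r_Q=|Q\cap R|$. If $r_Q=0$, the odd set $Q$ has a vertex with $d_Q=0$, contrary to $\pi(Q)>0$. So $r_Q\ge1$. Each color in $Q$ contributes at least $k-b_Q$ to $\operatorname{def}(Q)$, and therefore
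$$\pi(Q)\le|\{v\in Q\cap V:d_Q(v)=k\}|.\tag{4}$$
In particular, some $v\in Q\cap V$ has $d_Q(v)=k$, so
$$r_Q\ge\kappa:=k-|F|.\tag{5}$$

By (4), the left side of (3) is at most $n<2k$. Hence $i=\nu-1$.

### Step 3: Why one more pair cannot be added

The matching $M$ covers $R$ and contains $j=p-1$ pairs. Let $V'$ be the set of vertices of $G$ outside these pairs. By $(*)$ and the Claim, there is no active pair $K\subseteq V'$ such that $R$ can be matched into $V'\setminus K$.

Let $Z$ be the set of vertices missed by $M$. By (1), $|Z|=|F|-p+2\ge3$. Each $Q\in\mathcal Q$ contains at most one vertex of $Z$.

Choose a maximal, possibly empty, set $C_0\subseteq R$ with $|N(C_0)\cap V'|=|C_0|$. Put $X=N(C_0)\cap V'$ and $Y=V'\setminus X$. Then $M$ matches $C_0$ onto $X$, so $Z\subseteq Y$. Every nonempty $C\subseteq R\setminus C_0$ satisfies $|N(C)\cap Y|\ge|C|+1$.

Call $c\in R\setminus C_0$ *private* to $B\subseteq Y$ if $N(c)\cap Y\subseteq B$. A nonempty $B$ has at most $|B|-1$ private colors. Call it *tight* if equality holds. Singletons are tight. The number of private colors is a supermodular function of $B$, so the union of two intersecting tight sets is tight.

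The maximal tight sets therefore partition $Y$ into *blocks* $Y_1,\dots,Y_t$. Let $C_l$ be the set of private colors of $Y_l$. As $M$ matches $C_l$ into $Y_l$, each block has at most one vertex of $Z$. Thus $t\ge3$.

If $x$ and $y$ lie in different blocks, then $R\setminus C_0$ can be matched into $Y\setminus\{x,y\}$, because a violation of Hall's condition would give a tight set containing both. Hence **every active pair in $V'$ meets $X$ or lies within a block**.

Let $W=\mathcal L\setminus(C_0\cup\dots\cup C_t)$. Then $F\subseteq W$, every $v\in Y_l$ has $L(v)\subseteq W\cup C_l$, and
$$|W|=n-j-1-|X|-\sum_l(|Y_l|-1)=t+j-1.\tag{6}$$

Some pair has its vertices in two different blocks. Otherwise $t\le k-j$. If $b$ is the smallest block size, then $k\le|W|+b-1$, so $b+t-2\ge k-j$ and $b\ge2$. Then $|Y|\ge bt\ge2(b+t-2)\ge2(k-j)>|V'|$, which is impossible.

Fix such a pair $\{y,y'\}$, with $y\in Y_1$ and $y'\in Y_2$. It is passive, so all colors in $L(y)\cap L(y')$ are rare.

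Let $\xi$ be the number of vertices of $X$ that do not form an active pair with a vertex of $Y$. Counting active pairs gives
$$k-\delta\le j+|X|-\xi/2+\sum_l\lfloor|Y_l|/2\rfloor.$$
Together with (6) and $n\le2k-1$, this yields $|W|\le k+\delta-2-\xi/2-\sum_l(\lceil|Y_l|/2\rceil-1)$. So for every $J\subseteq\{1,\dots,t\}$,
$$2|W|+\sum_{l\in J}|C_l|\le2k+2\delta-4-\xi+|J|.\tag{7}$$
Since $2k=|L(y)|+|L(y')|\le2|W|-|F|+|C_1|+|C_2|$, we conclude that
$$|F|\le2\delta-2-\xi.\tag{8}$$

### Step 4: Every $Q\in\mathcal Q$ has $\pi(Q)<2\delta$

Call two vertices *close* if their lists share more than $k-2\delta$ rare colors. We show that closeness makes $Y$ a connected graph.

Let $v\in Y_l$ with $l\ge3$. By (7), the lists of $v,y,y'$ have at least
$$3k-2|W|-|C_1|-|C_2|-|C_l|>k-2\delta$$
colors in common, and these are rare. So the three vertices are pairwise close.

Now let $v\in Y_1\setminus\{y\}$, and put $W'=W\cap L(y')$. Each of $L(v)$ and $L(y)$ has at least $k-|W|+|W'|$ colors in $C_1\cup W'$. Within this set they therefore share at least
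$$2k-2|W|+|W'|-|C_1|\ge3k-2|W|-|C_1|-|C_2|>k-2\delta$$
colors, all rare. So $v$ is close to $y$. The block $Y_2$ is symmetric, and connectedness follows.

Suppose that $\pi(Q)\ge2\delta$, that is, $\operatorname{def}(Q)\le k-2\delta$. At most $\operatorname{def}(Q)$ edges of $\Gamma$ leave $Q$, so $Q$ cannot separate two close vertices. Since $Z\not\subseteq Q$, it follows that $Q\cap Y=\emptyset$.

At least $r_Q-1$ colors of $Q$ are matched by $M$ inside $Q$, and hence into $X$. All but at most $\xi$ of their mates lie on pair edges going to $Y$. By (5) and (8),
$$\operatorname{def}(Q)\ge r_Q-1-\xi\ge k-2\delta+1,$$
a contradiction.

### Step 5: The final count

By (3) and Step 4, $\ell:=|\mathcal Q|\ge2$.

Suppose first that $\kappa\le1$. Then $|R|=n-p-|F|\le k-1$, so vertices of passive classes have mass less than $k$. By (4), $\sum_{\mathcal Q}\pi(Q)\le2(k-\delta)$. But (8) gives $k\le2\delta-1$, so this is less than $2\delta$, contrary to (3).

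So $\kappa\ge2$. Let $u$ be the number of vertices of $G$ outside $\bigcup\mathcal Q$, and let $I$ be the number of passive classes contained in $\bigcup\mathcal Q$. By (5), the colors of $Q$ contribute at least $\kappa(k-b_Q)$ to $\operatorname{def}(Q)$. For each of the $I$ classes, every frequent color contributes at least $1$ either to $g$ or to $k-d_Q(v)$ for a vertex $v$ of the class. As $\sum b_Q\le2k-1-u$, we get
$$\sum_{Q\in\mathcal Q}\pi(Q)-g\le2k-(\kappa-1)(\ell-2)k-\kappa(u+1)-I|F|.$$

- If $\ell\ge3$, the right side is at most $k-\kappa=|F|$.
- If $\ell=2$ and $I\ge1$, then $u\ge1$ because $|Z|\ge3$. The right side is again at most $|F|$.
- If $\ell=2$ and $I=0$, then $u\ge\delta$. The right side is at most $2|F|-2(\delta-1)$.

By (8), each of these bounds is at most $2\delta-2$. This contradicts (3) and proves Theorem 1. ∎

## 3. A connectivity lemma

All chain complexes are over $\mathbb F_2$. Let $\eta(C)$ be the least degree in which $C$ has nonzero homology, or $\infty$ if $C$ is acyclic. For a subcomplex $C'\subseteq C$, the long exact sequence gives
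$$\eta(C)\ge\min\{\eta(C'),\eta(C/C')\},\qquad\eta(C')\ge\min\{\eta(C),\eta(C/C')-1\}.\tag{9}$$
In particular, $\eta$ of a filtered complex is at least the minimum of $\eta$ over its graded pieces. By the Künneth formula, $\eta$ is additive under tensor products.

For a graph $J$, let $\mathcal I(J)$ be the augmented chain complex of its independence complex, with an independent set of size $d$ placed in degree $d$. Write $|J|$ for the number of vertices, and put $N(e)=N(x)\cup N(y)$ for an edge $e=xy$. The quotient $\mathcal I(J-e)/\mathcal I(J)$ is $\mathcal I(J-N(e))$ shifted by two. So (9) gives Meshulam's inequality [8]:
$$\eta(\mathcal I(J))\ge\min\{\eta(\mathcal I(J-e)),\ 1+\eta(\mathcal I(J-N(e)))\}.\tag{10}$$

**Lemma 4.** *Let $J$ have maximum degree at most $\Delta$. Suppose that its vertices are partitioned into groups so that:*

- *every group has at most $\Delta/2$ vertices, and at most $\Delta/4$ if one of its vertices lies in a triangle;*
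- *vertices in different groups have at most $\Delta/2$ common neighbors;*
- *adjacent vertices have at most $\Delta/4$ common neighbors.*

*Then $\frac74\Delta\cdot\eta(\mathcal I(J))\ge|J|$.*

*Proof.* Put $\Phi(J)=\frac32|J|-|E(J)|/\Delta$, so that $\Phi(J)\ge|J|$. The hypotheses pass to subgraphs. We prove $\frac74\Delta\cdot\eta(\mathcal I(J))\ge\Phi(J)$ by induction on the number of edges. If there are no edges, then $J$ is empty or $\mathcal I(J)$ is acyclic.

Otherwise, choose an edge $e=xy$ minimizing $|N(e)|$. Since $\Phi(J-e)\ge\Phi(J)$, by (10) it suffices to show that
$$\omega:=\frac{\Phi(J)-\Phi(J-N(e))}{\Delta}\le\frac74.$$

Let $A=N(x)\setminus N(y)$, $B=N(y)\setminus N(x)$ and $T=N(x)\cap N(y)$ have sizes $a\Delta$, $b\Delta$ and $\tau\Delta$. We may assume $a\le b$. Note that $\tau\le\min\{\frac14,1-b\}$. The group of $y$ has at most $\rho\Delta$ vertices, where $\rho=\frac12$ if $\tau=0$ and $\rho=\frac14$ otherwise.

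By the choice of $e$, every vertex of $N(y)$ has at least $a\Delta$ neighbors outside $N(y)$. Likewise, every vertex of $N(x)$ has at least $b\Delta$ neighbors outside $N(x)$. This gives three disjoint sets of edges meeting $N(e)$:

- at least $ab\Delta^2$ edges from $B$ to the complement of $N(y)$;
- at least $\tau b\Delta^2$ edges from $T$ to the complement of $N(x)$;
- if $b\ge\frac12$, at least $(a-\rho)(b-\frac12)\Delta^2$ edges from $A$ to the complement of $N(e)$.

The third count uses that a vertex outside the group of $y$ has at most $\Delta/2$ neighbors in $N(y)$.

If $b\le\frac12$, then $a+\tau\le\frac34$, and so $\omega\le\frac32b+(a+\tau)(\frac32-b)\le\frac32$.

If $b\ge\frac12$, then
$$\omega\le\tfrac32b+(a+\tau)(\tfrac32-b)-(a-\rho)(b-\tfrac12).$$
The coefficient of $a$ is $2-2b\ge0$, so we may replace $a$ by $b$. With $u=1-b$, this gives
$$\omega\le\tfrac32+\tfrac u2-2u^2+\tau(\tfrac12+u)+\rho(\tfrac12-u).$$

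- If $\tau=0$, the right side equals $\frac74-2u^2$.
- If $\tau>0$ and $u\le\frac14$, it is at most $\frac74-(\frac14-u)(\frac12-u)$.
- If $\tau>0$ and $u\ge\frac14$, it is at most $\frac74+\frac u2(1-4u)$.

In every case $\omega\le\frac74$. ∎

## 4. Proof of Theorem 2(a)

Fix $k\ge7\Delta/4$ and a $k$-assignment $L$.

As in [4], we may assume that $k$ divides every multiplicity. Indeed, for each color $c$ with $\mu(c)\equiv r\pmod k$ and $0<r<k$, add $k$ isolated vertices that share $k-1$ new colors. Complete $k-r$ of their lists with $c$, and the other $r$ with a new color $c^*$, the same for all $c$. All multiplicities are now divisible by $k$. A proportional coloring uses $c$ at most once on the new vertices, so its restriction to $G$ is proportional.

For a subgraph $G'$ of $G$, let $\operatorname{ex}(G')$ be the maximum of $\sum_i(|B_i|-k)$ over all families of *edge-disjoint* bicliques $B_i$ in $G'$, including the empty family. A biclique with more than $k$ vertices has minimum degree greater than $k-\Delta>\Delta/2$. So two such bicliques that are edge-disjoint are also vertex-disjoint. The hypothesis therefore gives
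$$\operatorname{ex}(G)<k.\tag{11}$$

### 4.1 The complex

Let $H_0$ have vertices $(v,c)$ for $c\in L(v)$, and edges $(u,c)(v,c)$ for $uv\in E(G)$ and $c\in L(u)\cap L(v)$. Let $H$ be any subgraph of $H_0$, and let $\bar H$ be its projection to $G$.

A *rectangle* of $H$ is a pair of distinct edges of $H$ with the same projection. The *atoms* of $H$ are its vertices, which have degree $1$, and its rectangles, which have degree $3$. Two atoms are *compatible* if their vertex sets are disjoint and no edge of $H$ joins them. We write $N[\cdot]$ for the closed neighborhood of the vertices of an atom or a set of atoms. A rectangle $p$ has $|N[p]|\le4\Delta$.

Let $C(H)$ be spanned by the products of pairwise compatible atoms, including the empty product $1$. Define $\partial$ by the Leibniz rule and
$$\partial x=1\ \text{ for a vertex }x,\qquad\partial p=(x+y)(x'+y')\ \text{ for a rectangle }p=\{xy,x'y'\}.$$
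The two edges of a rectangle have different colors, so $\partial$ preserves compatibility. Also $\partial^2=0$. Write $\eta(H)=\eta(C(H))$. An isolated vertex $z$ gives an acyclic tensor factor $\langle1,z\rangle$, so in that case $\eta(H)=\infty$.

**Lemma 5.** *Let $e$ be an edge of $H$. Then $\eta(H)$ is at least the minimum of $\eta(H-e)$ and all the numbers*
$$2s+1+\eta(H-U),\qquad s\in\{0,1,2\},\quad U\supseteq N(e),\quad|U\setminus N(e)|\le3s\Delta.$$

*Proof.* Let $C^-\subseteq C(H)$ be the subcomplex spanned by the products in which no rectangle uses $e$. The quotient $C(H)/C^-$ is the direct sum of the complexes $p\cdot C(H-N[p])$ over the rectangles $p$ using $e$. These give terms with $s=1$.

Also $C^-\subseteq C(H-e)$. Write $e=xy$. The quotient $C(H-e)/C^-$ is spanned by the products that have distinct atoms $\alpha\ni x$ and $\beta\ni y$. Filter it by $\deg\alpha+\deg\beta$. The graded pieces are direct sums of complexes $\alpha\beta\cdot C(H-U)$, where $U=N[\alpha]\cup N[\beta]$.

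If $s$ of the atoms $\alpha,\beta$ are rectangles, then $\alpha\beta$ has degree $2s+2$ and $|U\setminus N(e)|\le3s\Delta$. Now apply both parts of (9). ∎

### 4.2 The main estimate

**Lemma 6.** *Every subgraph $H$ of $H_0$ satisfies $k\,\eta(H)\ge\Psi(H)$, where $\Psi(H)=|H|-\operatorname{ex}(\bar H)$.*

*Proof.* Let $H$ be a counterexample that is minimal under taking subgraphs. It is nonempty and has no isolated vertex. Since $\operatorname{ex}$ is monotone, every proper subgraph $J$ of $H$ satisfies
$$k\,\eta(J)\ge\Psi(H)-(|H|-|J|).\tag{12}$$

If $J$ has a vertex $z$ of degree at most $\Delta/2$, this improves to
$$k\,\eta(J)\ge\Psi(H)-(|H|-|J|)+\Delta/4.\tag{13}$$
We prove (13) by induction on the degree of $z$. It is trivial if $z$ is isolated. Otherwise apply Lemma 5 to an edge $e$ at $z$. The term $\eta(J-e)$ is covered by induction. The other terms are covered by (12), because $(2s+1)k-\frac32\Delta-3s\Delta\ge\Delta/4$. (Similar look-ahead arguments appear in [2, 6].)

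*Step 1: For every edge $e$ of $H$, we have $|N(e)|>k$, and every vertex of $H-N(e)$ has degree greater than $\Delta/2$ in $H-N(e)$.*

Apply Lemma 5 to $e$. By (12), the term $\eta(H-e)$ is at least $\Psi(H)/k$. So are the terms with $s\ge1$, since then $(2s+1)k\ge(3s+2)\Delta$. Hence $k+k\,\eta(H-N(e))<\Psi(H)$. The first assertion follows from (12). The second follows from (13), because $|N(e)|\le2\Delta\le k+\Delta/4$.

*Step 2: Every component of $H$ is complete bipartite.*

Call two vertices *twins* if they have the same neighborhood. By Step 1, adjacent vertices have fewer than $2\Delta-k\le\Delta/4$ common neighbors. In particular, the twin class of a vertex in a triangle has fewer than $\Delta/4$ vertices.

Let $x,z$ be nonadjacent vertices that are not twins, say with $y\in N(x)\setminus N(z)$. Then $z\notin N(xy)$. By Step 1, $x$ and $z$ have fewer than $\Delta/2$ common neighbors. Thus any two vertices with at least $\Delta/2$ common neighbors are twins.

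Suppose that a twin class $T$ has at least $\Delta/2$ vertices. Then all vertices of $N(T)$ are twins. Since $|N(T)|>k-\Delta>\Delta/2$, all their neighbors are twins as well. So the component containing $T$ is complete bipartite.

Let $D$ be the union of the components that are not complete bipartite, and suppose that $D\ne\emptyset$. We have shown that $D$ satisfies the hypotheses of Lemma 4, with the twin classes as groups.

Filter $C(H)$ by the number of rectangles meeting $D$. The graded pieces are direct sums of complexes
$$\sigma\cdot\mathcal I(D-N[\sigma])\otimes C(H-D-N[\sigma]),$$
where $\sigma$ is a product of $s\ge0$ such rectangles. By Lemma 4 and (12), each of these has $k\eta\ge\Psi(H)+s(3k-4\Delta)\ge\Psi(H)$. This contradicts the choice of $H$.

*Step 3: Conclusion.*

If $B$ is complete bipartite, then the homology of $\mathcal I(B)$ is one-dimensional and lies in degree $1$. It is generated by $x+y$, for any edge $xy$ of $B$.

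Suppose that $H$ has $m$ components and no rectangle. Then $C(H)=\mathcal I(H)$ and $\eta(H)=m$. The components project to edge-disjoint bicliques, so $\operatorname{ex}(\bar H)\ge|H|-mk$. Hence $\Psi(H)\le mk$, a contradiction.

So $H$ has a rectangle $p_0$, with edges in components $D_1$ and $D_2$. The closed neighborhood of any rectangle is a union of two components. Filter $C(H)$ by removing successively the following kinds of products.

1. Products with a rectangle $p\ne p_0$ meeting $D_1$. They give summands $p\cdot C(H-N[p])$, for which $k\eta\ge\Psi(H)+3k-4\Delta$ by (12).
2. The remaining products with a rectangle $p\ne p_0$ meeting $D_2$. They give summands $p\cdot\mathcal I(D_1)\otimes C(H-D_1-N[p])$, for which $k\eta\ge\Psi(H)+4k-6\Delta$.

What is left is the subcomplex
$$\Big(\big(\mathcal I(D_1)\otimes\mathcal I(D_2)\big)+\langle p_0\rangle\Big)\otimes C(H-D_1-D_2).$$
It is acyclic, because $\partial p_0$ generates the one-dimensional homology of $\mathcal I(D_1)\otimes\mathcal I(D_2)$. Thus $k\,\eta(H)\ge\Psi(H)$, a contradiction. ∎

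### 4.3 Capacities

An atom *uses* the colors of its vertices, so a rectangle uses two colors. Given capacities $t_c\in\{0,1,\dots,\infty\}$, let $C^t(H)$ be spanned by the products in which at most $t_c$ atoms use $c$, for every $c$. This is a subcomplex of $C(H)$. Let $H_c$ be the set of vertices of $H$ with color $c$.

**Lemma 7.** $\ \eta(C^t(H))\ge\sum_c\min\{t_c,|H_c|/k\}-\operatorname{ex}(G)/k$.

*Proof.* We use induction on the number of finite capacities. If there are none, Lemma 6 applies.

Otherwise, let $t_c$ be finite, and obtain $t'$ from $t$ by changing $t_c$ to $\infty$. By induction, $C^{t'}(H)$ satisfies the required bound. Filter $C^{t'}(H)/C^t(H)$ by the total degree of the atoms using $c$. The graded pieces are direct sums of complexes
$$\sigma\cdot C^{t''}(H-H_c-N[\sigma]).$$
Here $\sigma$ is a product of at least $t_c+1$ atoms using $c$, and $t''$ is $t'$ reduced by the colors that $\sigma$ uses.

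If $\sigma$ has $s$ rectangles, then $\deg\sigma\ge t_c+1+2s$. Each rectangle uses one other color $c'$. It lowers $t_{c'}$ by $1$, and it lowers $|H_{c'}|/k$ by at most $2\Delta/k\le2$. By induction, each summand therefore has
$$\eta\ge t_c+1+\sum_{c'\ne c}\min\{t_{c'},|H_{c'}|/k\}-\operatorname{ex}(G)/k.$$
The second part of (9) completes the proof. ∎

### 4.4 Finding the coloring

We finish with a chain-level form of the Sperner argument of Aharoni and Haxell [1].

Take $t_c=\mu(c)/k$. For $S\subseteq V(G)$, let $C_S=C^t(H)$, where $H$ is the subgraph of $H_0$ induced by the vertices $(v,c)$ with $v\in S$. Lemma 7 and (11) give $\eta(C_S)>|S|-1$.

Starting from $\varphi(\emptyset)=1$, we can therefore choose chains $\varphi(S)\in C_S$ of degree $|S|$ such that
$$\partial\varphi(S)=\sum_{v\in S}\varphi(S-v).$$
Indeed, at each stage the right side is a cycle of degree $|S|-1$ in $C_S$.

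Let $\Lambda=\mathbb F_2[e_v:v\in V(G)]/(e_v^2)$, with $\partial e_v=1$. Define a multiplicative map $\psi$ to $\Lambda$ by sending $(v,c)$ to $e_v$ and every rectangle to $0$. This is a chain map, because $(e_u+e_v)^2=0$.

By induction, $\psi\varphi(S)=\prod_{v\in S}e_v$: the left side is a scalar multiple of this product, and for $S\neq\emptyset$ its boundary is nonzero. So some product appearing in $\varphi(V(G))$ consists of exactly one atom $(v,f(v))$ for each vertex $v$.

Compatibility makes $f$ a proper $L$-coloring, and it uses each color $c$ at most $t_c$ times. Since $\sum_ct_c=|V(G)|$, it uses $c$ exactly $t_c$ times. This proves Theorem 2(a). ∎

## 5. Lower bounds and the corollary

The next lemma extends one of Mudrock [9], who treated sets of size exactly $k$.

**Lemma 8.** *Let $U_1,\dots,U_q$ be disjoint sets of at most $k$ vertices each, in a graph $G$ with at least $qk$ vertices. If every independent set meets fewer than $\lfloor\sum_i|U_i|/k\rfloor$ of these sets, then $\chi_{pc}(G)>k$.*

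*Proof.* Extend the sets to disjoint $k$-sets $U_i'$, and delete all other vertices. Give the vertices of each $U_i'$ the same $k-1$ colors, used in no other list. Complete each list with the color $\alpha$ on $U_i$ and with the color $\beta$ on $U_i'\setminus U_i$.

A proportional coloring uses each of the $k-1$ colors of $U_i'$ exactly once, so it uses $\alpha$ at most once in $U_i'$. It must use $\alpha$ at least $\lfloor\sum_i|U_i|/k\rfloor$ times, which is impossible. ∎

**Proof of Theorem 2(b).** Take a minimal $k$-heavy family, with $m$ members. Each member has more than $k$ vertices, so $m\le k$. Apply Lemma 8 to the $2m$ sides of the bicliques. An independent set meets at most $m$ of them. ∎

**Proof of Theorem 2(c).** Replace each vertex $i$ of the cycle on $\mathbb Z_7$ by an independent set $V_i$ of size $\Delta/2$, and join consecutive sets completely. Every biclique has at most $3\Delta/2\le k$ vertices. No independent set meets all three of
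$$V_0\cup V_2,\qquad V_4\cup V_6,\qquad V_1\cup V_3\cup V_5.$$

Take $k$ disjoint copies, and add isolated vertices to reach $3k^2$ vertices. This graph has no $k$-heavy family. The $3k$ displayed sets have total size $7\Delta k/2$, and an independent set meets at most $2k<7\Delta/2$ of them. So Lemma 8 applies. ∎

**Lemma 9.** *For odd $m$, we have $\chi_{pc}(mK_{\Delta,\Delta})>\lfloor2\Delta m/(m+1)\rfloor$.*

*Proof.* We use a construction in the style of Szabó and Tardos [13]. Write $m=2h-1$ and $k=\lfloor(2h-1)\Delta/h\rfloor$, so that $\Delta\le k<2\Delta$. Fix one component. Assign $h-1$ of the other components to one of its sides, and the remaining $h-1$ to the other side.

Consider one side $B_0$ of the fixed component, and let its assigned components have sides $(A_i,B_i)$ for $1\le i<h$. For $i<h$, let $U_i$ consist of $A_i$ and $k-\Delta$ vertices of $B_{i-1}$. Let $U_h$ consist of $k$ unused vertices of $B_0\cup\dots\cup B_{h-1}$. There are enough, since $h\Delta-(h-1)(k-\Delta)\ge k$.

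Suppose an independent set avoids $B_0$ and meets $U_1,\dots,U_{h-1}$. Then it successively meets each $A_i$ and avoids each $B_i$, so it misses $U_h$.

Every independent set avoids one side of the fixed component. Hence none meets all $2h$ sets built from the two sides, and Lemma 8 applies. ∎

**Proof of Corollary 3.**

1. Let $k=\max\{\Delta,\lfloor n/2\rfloor\}+1$. By the Hajnal–Szemerédi theorem [5], $G$ is equitably $k$-colorable because $k>\Delta$. Apply Theorem 1.

2. Suppose a $k$-heavy family of $m$ bicliques covers $x\le n$ vertices. Then $m\ge x/(2\Delta)$, so
$$k\le\frac{x}{m+1}\le\frac{2\Delta x}{x+2\Delta}\le\frac{2\Delta n}{n+2\Delta}.$$
The bound now follows from Theorem 2(a). For $n\ge14\Delta$, the second term attains the maximum, and Lemma 9 gives the equality cases.

3. Let $k=\Delta+\lceil3n/14\rceil$. If $k>n/2$, use part 1. Otherwise $\Delta\le2n/7$, so $k\ge7\Delta/4$. Also
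$$\frac{2\Delta n}{n+2\Delta}=\Delta+\frac{\Delta(n-2\Delta)}{n+2\Delta}\le\Delta+\frac n8<k,$$
so part 2 applies.

4. Part 2 gives $\chi_{pc}(G)\le2\Delta$. Let $k=2\Delta-1$, which is at least $7\Delta/4$. A biclique with more than $k$ vertices is a component $K_{\Delta,\Delta}$, and a $k$-heavy family needs at least $k$ of these. So Theorem 2(a) gives one direction. The other is Mudrock's example [9], which is the case $m=2\Delta-1$ of Lemma 9.

5. The graph $K_{a,b}$ splits into $\lceil a/2\rceil+\lceil b/2\rceil\le\lfloor(a+b)/2\rfloor+1$ independent sets of size at most two, so Theorem 1 gives the upper bound. Let $a'\le a$ and $b'\le b$ be the largest odd integers. The subgraph $K_{a',b'}$ has no equitable coloring with $(a'+b')/2$ colors. Constant lists therefore give the known bound $\chi_{pc}(K_{a,b})\ge\lceil a/2\rceil+\lceil b/2\rceil$ [10], which matches the upper bound if $a$ or $b$ is odd. For $a=b$, use Lemma 9 with $m=1$. ∎

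Lemma 9 with $m=3$ shows that the coefficient $3/14$ in part 3 cannot be lowered below $1/12$. We leave its optimal value open.
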